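\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bH}{{\bf H}}

\title[Pseudo-umbilical submanifolds in higher codimension]
{Pseudo-umbilical biminimal and biharmonic submanifolds in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A pseudo-umbilical biharmonic submanifold of a space form has constant mean curvature if its dimension is not four. Maeta recently treated dimension four in codimension two, using only the biminimal equation. We obtain a tensor identity that holds in every codimension, and deduce two rigidity theorems. First, a closed pseudo-umbilical $\lambda$-biminimal submanifold has parallel mean curvature vector if its codimension is less than its dimension. The same holds when the two are equal, provided the mean curvature has no zeros. Second, Maeta's local theorems hold in arbitrary codimension whenever $\nabla^\perp\bH$ has rank at most one. We also show that dimension four is a true exception when the codimension is infinite: the flat four-ball has an explicit pseudo-umbilical biharmonic isometric immersion into $\ell^2$ with non-constant mean curvature.
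\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A submanifold of $\mathbb{E}^n$ is biharmonic if its mean curvature vector $\bH$ satisfies $\Delta\bH=0$. Chen conjectured that only minimal submanifolds have this property \cite{Chen1991}. In spheres there are non-minimal biharmonic submanifolds, and Balmu\c{s}, Montaldo, and Oniciuc conjectured that they have constant mean curvature \cite{BMO2008}.

Chen's conjecture and its hyperbolic analogue are now theorems for hypersurfaces (see Fu, Hong, and Yang \cite{FHY1}). The same authors proved them in arbitrary codimension when $\bH/|\bH|$ is parallel \cite{FHY2}. For properly immersed submanifolds of $\mathbb{E}^n$, the conjecture was proved by Akutagawa and Maeta \cite{AM2013}.

The oldest results in higher codimension concern pseudo-umbilical submanifolds, those whose shape operator satisfies $A_{\bH}=|\bH|^2{\rm Id}$. Let $M^m$ be such a submanifold of a Riemannian manifold $N^{m+p}(c)$ of constant sectional curvature $c$. The normal and tangential parts of the biharmonic equation become
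\[
\Delta^\perp\bH=m(|\bH|^2-c)\bH,\qquad (m-4)\nabla|\bH|^2=0.
\]
So $|\bH|$ is constant if $m\neq4$. This is due to Dimitri\'c in Euclidean space \cite{Dimitric1992}, and to \cite{CMO2002} and \cite{BMO2008} in the other space forms. For $m=4$ only the first equation is left. It is the case $\lambda=0$ of the $\lambda$-biminimal equation of Loubeau and Montaldo \cite{LM2008}, which for pseudo-umbilical submanifolds reads
\begin{equation}\label{plb}
\Delta^\perp\bH=(m|\bH|^2+\mu)\bH,\qquad \mu=\lambda-mc.
\end{equation}
Maeta \cite{Maeta2026} proved that \eqref{plb} forces $|\bH|$ to be constant when $p=2$, $m\geq3$, and either $c=0$ or $\lambda=0$. In codimension two the problem reduces to ODEs, which he analyzed with resultants. No such reduction is known for $p\geq3$.

Our first theorem needs no reduction to ODEs. We regard $\nabla^\perp\bH$ at a point $q$ as a linear map $T_qM\rightarrow T_q^\perp M$.

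\begin{theorem}\label{main}
Let $M^m$ $(m\geq2)$ be a closed connected pseudo-umbilical $\lambda$-biminimal submanifold in $N^{m+p}(c)$. Assume one of the following.
\begin{enumerate}
\item $p<m$, or more generally $\nabla^\perp\bH$ has rank less than $m$ at every point.
\item $p=m$ and $\bH$ has no zeros.
\end{enumerate}
Then either $M$ is minimal, or $\nabla^\perp\bH=0$ and $|\bH|^2=c-\frac{\lambda}{m}$.
\end{theorem}

The content of this theorem lies in the range $\lambda<mc$, which includes biharmonic submanifolds of spheres. Its conclusion fails in large codimension (Remark \ref{rdiag}). The second theorem is local.

\begin{theorem}\label{sub}
Let $M^m$ $(m\geq3)$ be a connected pseudo-umbilical $\lambda$-biminimal submanifold in $N^{m+p}(c)$, with $p$ arbitrary. Assume that $\nabla^\perp\bH$ has rank at most one at every point, and that $c\geq0$ or $\lambda\geq mc$. Then either $M$ is minimal, or $\nabla^\perp\bH=0$ and $|\bH|^2=c-\frac{\lambda}{m}$.
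\end{theorem}

The rank condition is automatic when $p=2$ (Lemma \ref{lcodim2}). Thus Theorem \ref{sub} contains both main theorems of \cite{Maeta2026}. For biharmonic submanifolds we obtain the following two corollaries.

\begin{corollary}\label{csph}
Let $M^m$ $(m\geq2)$ be a connected non-minimal pseudo-umbilical biharmonic submanifold in the unit sphere $\mathbb{S}^{m+p}$. Then $M$ is a minimal submanifold of a hypersphere $\mathbb{S}^{m+p-1}(1/\sqrt2)$ in each of the following cases.
\begin{enumerate}
\item $m\neq4$ and $p\leq m$.
\item $m=4$, $M$ is closed, and either $p\leq3$, or $p=4$ and $\bH$ has no zeros.
\item $m=4$ and $\nabla^\perp\bH$ has rank at most one.
\end{enumerate}
\end{corollary}

For $p=2$, case (1) is in \cite{BMO2008} and the four-dimensional case is in \cite{Maeta2026}.

\begin{corollary}\label{cneg}
Let $c\leq0$. A four-dimensional pseudo-umbilical biharmonic submanifold in $N^n(c)$ is minimal if $\nabla^\perp\bH$ has rank at most one.
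\end{corollary}

Dimitri\'c's argument for $m\neq4$ does not use the codimension, and it is valid in Hilbert space. The last theorem shows that there is no such argument for $m=4$.

\begin{theorem}\label{example}
The flat open unit ball in $\mathbb{R}^4$ admits a smooth pseudo-umbilical biharmonic isometric immersion into $\ell^2$ with $|\bH|^2=(1-r^2)^{-1}$, where $r$ is the distance from the center.
\end{theorem}

These results fall short of Chen's conjecture. They also leave open the local four-dimensional pseudo-umbilical problem when $3\leq p<\infty$ and $\nabla^\perp\bH$ has rank at least two. By Theorem \ref{example}, a positive solution in Euclidean space for all $p$ would have to use the finiteness of the codimension.

The proofs of Theorems \ref{main} and \ref{sub} start from one identity of Simons type (Proposition \ref{pkey}). The function $|\bH|^2$ always satisfies an elliptic equation with a nonnegative term $|\nabla^\perp\bH|^2$, which gives information only at a maximum. Along the kernel of $\nabla^\perp\bH$, the identity yields a second elliptic equation without this term. It can therefore be used at a minimum. When $p=m$ the kernel may exist only at special points, and we replace the equation by an algebraic argument based on Moore's regular elements \cite{Moore1977}. In rank one we obtain the ODEs of \cite{Maeta2026} with one additional unknown. We exclude their solutions by continuing them with the help of a first integral, an idea taken from \cite{FHY1,FHY2}.

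\section{Preliminaries}

Throughout Sections 2--6, $M^m$ is a connected pseudo-umbilical $\lambda$-biminimal submanifold in $N^{m+p}(c)$, with metric $g$ and second fundamental form $B$. The Laplacians are non-positive. We write
\[
u=|\bH|^2,\qquad w=\nabla^\perp\bH .
\]
Indices refer to a local orthonormal frame $\{e_i\}$, and indices after a comma denote covariant derivatives. For the function $u$ we omit the comma. By assumption,
\begin{equation}\label{pu}
\langle B_{jk},\bH\rangle=u\,\delta_{jk}.
\end{equation}
Since $A_{\bH}$ commutes with every shape operator, the Ricci equation gives $R^\perp(X,Y)\bH=0$, that is, $w_{i,j}=w_{j,i}$. By the Codazzi equation, $B_{jk,i}$ is totally symmetric, and so $\sum_kB_{jk,k}=mw_j$. Taking the inner product of \eqref{plb} with $\bH$, we obtain
\begin{equation}\label{lapu}
\Delta u=2|w|^2+2(mu+\mu)u.
\end{equation}

\begin{lemma}\label{lC}
The tensor $C_{ijk}=\langle w_i,B_{jk}\rangle-u_i\delta_{jk}$ is totally symmetric, and $\sum_kC_{ikk}=-\frac m2u_i$.
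\end{lemma}

\begin{proof}
Differentiating \eqref{pu} gives $C_{ijk}=-\langle B_{jk,i},\bH\rangle$. This is totally symmetric, and its trace is $-m\langle w_i,\bH\rangle=-\frac m2u_i$.
\end{proof}

Put $({\rm div}\,C)_{ij}=\sum_kC_{ijk,k}$.

\begin{proposition}\label{pkey}
The following identity holds on $M$:
\begin{equation}\label{key}
2({\rm div}\,C)_{ij}+\frac m2u_{ij}+\{\Delta u-(mu+\mu)u\}\delta_{ij}=m\langle w_i,w_j\rangle .
\end{equation}
\end{proposition}

\begin{proof}
From the definition of $C$,
\[
({\rm div}\,C)_{ij}=\sum_k\langle w_{i,k},B_{jk}\rangle+m\langle w_i,w_j\rangle-u_{ij}.
\]
By symmetry, we also have $C_{ijk}=\langle w_k,B_{ij}\rangle-u_k\delta_{ij}$. Hence \eqref{plb} and \eqref{pu} give
\[
({\rm div}\,C)_{ij}=\{(mu+\mu)u-\Delta u\}\delta_{ij}+\sum_k\langle w_k,B_{ij,k}\rangle .
\]
By Lemma \ref{lC}, $\sum_k\langle w_k,B_{jk}\rangle=(1-\frac m2)u_j$. We differentiate this in the direction $e_i$ and use the symmetries of $w_{k,i}$ and $B_{jk,i}$ to get
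\[
\sum_k\langle w_{i,k},B_{jk}\rangle+\sum_k\langle w_k,B_{ij,k}\rangle=\Big(1-\frac m2\Big)u_{ij}.
\]
Adding the two expressions for ${\rm div}\,C$ proves \eqref{key}.
\end{proof}

\begin{lemma}\label{lsecond}
Assume that $w$ has rank less than $m$ at every point. Then at each point of $M$ there is a unit vector $X$ such that
\begin{equation}\label{second}
\Delta u+\frac m2\nabla^2u(X,X)=(mu+\mu)u.
\end{equation}
In particular, if $u$ is a positive constant, then $mu+\mu=0$ and $w=0$.
\end{lemma}

\begin{proof}
The rank of $w$ is locally constant on an open dense set. Near a point of this set, choose a smooth unit vector field $X$ with $w(X)=0$. Then $X(u)=2\langle w(X),\bH\rangle=0$, and so $C(X,\cdot,\cdot)=0$. Every term of
\[
(\nabla_{e_k}C)(X,X,e_k)=e_k\big(C(X,X,e_k)\big)-2C(\nabla_{e_k}X,X,e_k)-C(X,X,\nabla_{e_k}e_k)
\]
vanishes. Thus \eqref{key}, evaluated on $(X,X)$, is \eqref{second}. At any other point we take a limit of such unit vectors. The last assertion follows from \eqref{second} and \eqref{lapu}.
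\end{proof}

\begin{lemma}[cf. \cite{Maeta2026}]\label{lcodim2}
If $p=2$ and $m\geq3$, then $w$ has rank at most one.
\end{lemma}

\begin{proof}
The conclusion is a closed condition, and it is trivial in the interior of $\{u=0\}$. So consider a point where $u>0$. The subspace $L=\{X\mid w(X)\in\mathbb{R}\bH\}$ has dimension at least $m-1\geq2$. For $X\in L$ we have $w(X)=\frac{X(u)}{2u}\bH$, and hence $C(X,Y,Z)=-\frac12X(u)\langle Y,Z\rangle$. Choose a unit vector $Y\in L$ orthogonal to $X$. Then
\[
-\tfrac12X(u)=C(X,Y,Y)=C(Y,X,Y)=0.
\]
Therefore $w$ vanishes on $L$.
\end{proof}

\section{ODEs for submanifolds of rank one}\label{sode}

In this section we assume that $w$ has rank at most one, and we work on the open set where $du\neq0$. There $f=\sqrt u$ is positive. Set
\[
\xi=\frac{\bH}{f},\qquad e=\frac{\nabla u}{|\nabla u|},\qquad \mathcal{D}=e^\perp,\qquad \kappa=\frac{3m}{2}-1.
\]
Let $\theta$ be the 1-form dual to $e$, and let a prime denote the derivative along $e$. Since $du=2\langle w,\bH\rangle$, the kernel of $w$ is $\mathcal{D}$.

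\begin{lemma}\label{lwarp}
We have $\nabla_ee=0$, and there is a function $\sigma$ such that $\nabla_Xe=\sigma X$ for $X\in\mathcal{D}$. Moreover,
\begin{gather}
u''+\kappa\sigma u'=(mu+\mu)u,\label{R1}\\
\frac m2\sigma u'=-2|w|^2-(mu+\mu)u.\label{R0}
\end{gather}
\end{lemma}

\begin{proof}
We have $C(X,\cdot,\cdot)=0$ for $X\in\mathcal{D}$. Hence Lemma \ref{lC} gives
\begin{equation}\label{Cone}
C=-\frac m2u'\,\theta\otimes\theta\otimes\theta .
\end{equation}
For $X,Y\in\mathcal{D}$ it follows that
\[
({\rm div}\,C)(X,Y)=0,\qquad ({\rm div}\,C)(e,X)=-\frac m2u'\langle\nabla_ee,X\rangle .
\]
We also have $\nabla^2u(e,X)=u'\langle\nabla_ee,X\rangle$ and $\nabla^2u(X,Y)=u'\langle\nabla_Xe,Y\rangle$. Evaluating \eqref{key} on $(e,X)$ gives $\nabla_ee=0$. Evaluating it on $(X,Y)$ gives $\nabla_Xe=\sigma X$, where
\[
\frac m2\sigma u'=(mu+\mu)u-\Delta u.
\]
Substituting $\Delta u=u''+(m-1)\sigma u'$ yields \eqref{R1}. Substituting \eqref{lapu} yields \eqref{R0}.
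\end{proof}

\begin{lemma}\label{lframe}
There are a unit normal field $\nu$ orthogonal to $\xi$ and nowhere vanishing functions $a,b$ such that
\[
\nabla^\perp\xi=a\,\theta\otimes\nu,\qquad \nabla^\perp\nu=-a\,\theta\otimes\xi,\qquad A_\nu=b({\rm Id}-m\,\theta\otimes e),
\]
\[
f'=ab,\qquad a'=-(m-1)\sigma a-2a\frac{f'}{f}.
\]
Moreover, $B(e,X)=0$ for $X\in\mathcal{D}$.
\end{lemma}

\begin{proof}
The field $\xi$ is parallel along $\mathcal{D}$, and $w(e)=f'\xi+f\nabla^\perp_e\xi$. From the definition of $C$, \eqref{pu}, and \eqref{Cone}, we obtain
\[
\langle\nabla^\perp_e\xi,B(Y,Z)\rangle=f'\{\langle Y,Z\rangle-m\theta(Y)\theta(Z)\}.
\]
Hence $\nabla^\perp_e\xi\neq0$. Write $\nabla^\perp_e\xi=a\nu$ with $|\nu|=1$, and put $b=f'/a$. This gives the formulas for $\nabla^\perp\xi$, $A_\nu$, and $f'$.

Since $w=\theta\otimes w(e)$, we have $\Delta^\perp\bH=\nabla^\perp_e(w(e))+(m-1)\sigma w(e)$. By \eqref{plb}, this vector is parallel to $\xi$. Its $\nu$-component gives the equation for $a'$. Its component orthogonal to $\xi$ and $\nu$ gives $\nabla^\perp_e\nu=-a\xi$.

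Next, $R^\perp\xi=0$ reads
\[
d(a\theta)\otimes\nu-a\,\theta\wedge\nabla^\perp\nu=0.
\]
Since $\nabla^\perp\nu$ is orthogonal to $\nu$, we get $d(a\theta)=0$ and $\nabla^\perp_X\nu=0$ for $X\in\mathcal{D}$. This proves the formula for $\nabla^\perp\nu$, and it shows that $R^\perp\nu=0$. By the Ricci equation, $A_\nu$ commutes with every shape operator. As $e$ spans a simple eigenspace of $A_\nu$, we conclude that $B(e,X)=0$.
\end{proof}

Let $\eta=\frac1{m-1}{\rm tr}_{\mathcal{D}}B$. Then $\langle\eta,\xi\rangle=f$ and $\langle\eta,\nu\rangle=b$. Set
\[
\tau=|\eta|^2-f^2-b^2\geq0.
\]

\begin{proposition}\label{pode}
Along every integral curve of $e$,
\begin{equation}\label{ode}
\begin{aligned}
f'&=ab, & a'&=-(m-1)\sigma a-\frac{2a^2b}{f},\\
b'&=-m\sigma b-fa, & \tau'&=-2m\sigma\tau,\\
\sigma'&=-\sigma^2-c-f^2+(m-1)(b^2+\tau).
\end{aligned}
\end{equation}
Moreover, \eqref{R1} holds, and $\ell=f'/f$ satisfies
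\begin{equation}\label{R2}
2\ell^2+2a^2+m\sigma\ell+mu+\mu=0.
\end{equation}
\end{proposition}

\begin{proof}
The first two equations are in Lemma \ref{lframe}. For a unit vector $X\in\mathcal{D}$, the Codazzi equation and the two lemmas above give
\[
(\nabla_eB)(X,X)=(\nabla_XB)(e,X)=\sigma\{B(e,e)-B(X,X)\}.
\]
The distribution $\mathcal{D}$ is parallel along $e$, and $B(e,e)=m\bH-(m-1)\eta$. Taking the trace over $\mathcal{D}$, we obtain
\[
\nabla^\perp_e\eta=m\sigma(\bH-\eta).
\]
Differentiating $b=\langle\eta,\nu\rangle$ and $|\eta|^2$ now gives the equations for $b'$ and $\tau'$.

By Lemma \ref{lwarp}, ${\rm Ric}(e,e)=-(m-1)(\sigma'+\sigma^2)$. By the Gauss equation,
\[
{\rm Ric}(e,e)=(m-1)\{c+\langle B(e,e),\eta\rangle\}=(m-1)\{c+f^2-(m-1)(b^2+\tau)\}.
\]
This proves the equation for $\sigma'$. Finally, $|w|^2=u(\ell^2+a^2)$, so \eqref{R2} is \eqref{R0} divided by $u$.
\end{proof}

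For $\tau=0$, equations \eqref{ode} and \eqref{R2} are those found in \cite{Maeta2026}.

\section{Minimum points of the mean curvature}

When $p=m$, the map $w$ can be injective on an open set, and Lemma \ref{lsecond} does not apply. The next proposition replaces it.

\begin{proposition}\label{pmin}
Assume that $p\leq m$. If $u$ has a local minimum at $q$ and $u(q)>0$, then $mu(q)+\mu\geq0$.
\end{proposition}

\begin{proof}
All quantities are evaluated at $q$. Put
\[
\Lambda=(mu+\mu)u-\Delta u .
\]
We must show that $\Lambda+\Delta u\geq0$. Since $\nabla^2u\geq0$, we may assume that $\Lambda<0$.

\smallskip
{\it Step 1. A symmetry relation.}
Let $K$ be the kernel of $w$, and let $V$ be the orthogonal complement of the image of $w$ in $T^\perp_qM$. Since $du=0$, we have $\bH\in V$. Since $p\leq m$, we have $1\leq\dim V\leq\dim K$. Below, $X,Y$ denote vectors of $K$, and $Z,W$ denote arbitrary tangent vectors.

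We have $\langle w(Z),B(X,W)\rangle=C(X,Z,W)=0$, so $B(X,W)\in V$. Define $T_Z:K\rightarrow V$ by letting $T_ZX$ be the $V$-component of $(\nabla_Zw)(X)$. Differentiating $du=2\langle w,\bH\rangle$ gives
\begin{equation}\label{hess}
\nabla^2u(Z,X)=2\langle T_ZX,\bH\rangle .
\end{equation}
On $V$ we introduce the Lorentzian inner product
\[
(v_1,v_2)=\langle v_1,v_2\rangle-\frac2u\langle v_1,\bH\rangle\langle v_2,\bH\rangle .
\]
By \eqref{pu}, \eqref{hess}, and $w(X)=0$,
\[
(\nabla_ZC)(X,Y,W)=(T_ZX,B(Y,W)).
\]
The symmetry of $C$ therefore implies
\begin{equation}\label{flat}
(T_ZX,B(Y,W))=(T_ZY,B(X,W)).
\end{equation}
Let $\Phi$ be the restriction of ${\rm div}\,C$ to $K$, so that
\[
\Phi(X,Y)=\sum_k(T_{e_k}X,B(Y,e_k)).
\]
On $K$, identity \eqref{key} reads $2\Phi+\frac m2\nabla^2u=\Lambda g$. Hence
\begin{equation}\label{neg}
\Phi\leq\frac\Lambda2\,g<0 .
\end{equation}

\smallskip
{\it Step 2. An invertible element.}
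Choose $T$ of maximal rank among the maps $T_Z$, and let $X\in{\rm Ker}\,T$. Then $T_ZX\in{\rm Im}\,T$ for every $Z$. Otherwise $T+tT_Z$ would have larger rank for small $t\neq0$. By \eqref{flat}, every $B(X,W)$ is orthogonal to ${\rm Im}\,T$ for the product $(\ ,\ )$. Thus $\Phi(X,X)=0$, and $X=0$ by \eqref{neg}. Since $\dim V\leq\dim K$, the map $T$ is an isomorphism.

\smallskip
{\it Step 3. Diagonalization.}
Set
\[
E_Z=T^{-1}T_Z,\qquad X_0=T^{-1}\bH,\qquad \beta_W(X,Y)=(TX,B(Y,W)).
\]
By \eqref{flat}, each $\beta_W$ is a symmetric form on $K$, and each $E_Z$ is self-adjoint for each $\beta_W$. By \eqref{pu},
\begin{equation}\label{cyc}
\beta_W(X_0,Y)=-u\langle Y,W\rangle .
\end{equation}
For $Y,W\in K$, we obtain
\[
-u\langle E_ZY,W\rangle=\beta_W(E_ZX_0,Y)=(T_ZX_0,B(Y,W)).
\]
The last expression is symmetric in $Y$ and $W$. Hence $E_Z$ is self-adjoint for $g$.

A commutator $D=[E_Z,E_{Z'}]$ is skew-adjoint for every $\beta_W$. So $\beta_W(X_0,DX_0)=0$ for all $W$, and \eqref{cyc} gives $DX_0=0$. Then $\beta_W(X_0,DY)=-\beta_W(DX_0,Y)=0$, and \eqref{cyc} gives $D=0$. Thus the $E_Z$ commute with one another. Since
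\[
\Phi(X,Y)=\sum_k\beta_{e_k}(E_{e_k}X,Y),
\]
they are also self-adjoint for $\Phi$. Consequently, $K$ has a $g$-orthonormal basis $\{X_\alpha\}_{\alpha\geq1}$ such that
\[
E_ZX_\alpha=t_\alpha(Z)X_\alpha,\qquad \Phi(X_\alpha,X_\gamma)=\phi_\alpha\delta_{\alpha\gamma},
\]
where the $t_\alpha$ are linear forms on $T_qM$.

\smallskip
{\it Step 4. The trace of the Hessian.}
Write $X_0=\sum_\alpha c_\alpha X_\alpha$. By \eqref{cyc},
\[
c_\alpha\phi_\alpha=\Phi(X_\alpha,X_0)=-u\sum_kt_\alpha(e_k)\langle X_\alpha,e_k\rangle=-u\,t_\alpha(X_\alpha).
\]
Put $x_\alpha=c_\alpha\langle TX_\alpha,\bH\rangle/u$. Then $\sum_\alpha x_\alpha=1$, because $TX_0=\bH$. By \eqref{hess},
\[
\nabla^2u(X_\alpha,X_\alpha)=2t_\alpha(X_\alpha)\langle TX_\alpha,\bH\rangle=-2x_\alpha\phi_\alpha .
\]
The left side is nonnegative, and $\phi_\alpha\leq\Lambda/2<0$. Hence $x_\alpha\geq0$, and
\[
\Delta u\geq\sum_\alpha\nabla^2u(X_\alpha,X_\alpha)=-2\sum_\alpha x_\alpha\phi_\alpha\geq-\Lambda .\qedhere
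\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $M$ is not minimal. We first show that $u$ is positive and that $mu+\mu\geq0$ at a point where $u$ attains its minimum.

\subsection{The case of rank less than $m$}
At each point choose a vector $X$ as in Lemma \ref{lsecond}. The operator
\[
L=\Delta+\frac m2\nabla^2(X,X)
\]
is uniformly elliptic with bounded coefficients. By \eqref{second}, $Lu\leq C_0u$ for some constant $C_0\geq0$. Hopf's strong maximum principle \cite[Theorem 3.5]{GT} requires no continuity of the coefficients. It shows that the nonnegative function $u$ is either identically zero or everywhere positive. Hence $u>0$. At a minimum point $Lu\geq0$, and \eqref{second} gives $mu+\mu\geq0$ there.

\subsection{The case $p=m$}
Here $u>0$ by assumption, and Proposition \ref{pmin} gives $mu+\mu\geq0$ at a minimum point.

\subsection{Final argument}
In both cases $mu+\mu\geq0$ on all of $M$. Integrating \eqref{lapu} over $M$, we obtain $w=0$ and $mu+\mu=0$. This completes the proof of Theorem \ref{main}. \qed

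\begin{remark}\label{rdiag}
Diagonal sums of minimal immersions show that some restriction is needed. Let $\varphi_1$ and $\varphi_2$ be the standard minimal immersions of $\mathbb{S}^m$ into unit spheres by harmonics of degrees $1$ and $2$ \cite{dCW1971}. Put ${\bf x}=(\varphi_1,\varphi_2)/\sqrt2$ and $h=\frac{m+2}{3m+2}$. In the induced metric, the two components have eigenvalues $m(1-h)$ and $m(1+h)$. Hence $|\bH|=h$ and $(\Delta+m)^2{\bf x}=m^2|\bH|^2{\bf x}$, which is the biharmonic equation in the unit sphere \cite{CMO2002}. The immersion is pseudo-umbilical by equivariance, but $0<|\bH|<1$.
\end{remark}

\section{Proof of Theorem \ref{sub}}

By Lemma \ref{lsecond}, it suffices to prove that $u$ is constant. Suppose that it is not. Proposition \ref{pode} gives a solution of \eqref{ode} near $s=0$ with $u'(0)\neq0$, where $s$ is the arclength along an integral curve of $e$.

The system \eqref{ode} is real analytic on $\{f>0\}$. We extend the solution to its maximal interval $(s_-,s_+)$ in this domain. By analyticity, \eqref{R1} and \eqref{R2} hold on the whole interval. The inequality $\tau\geq0$ also persists. All these equations are preserved when $s,\sigma,a$ are replaced by $-s,-\sigma,-a$. So we may choose the sign of $u'(0)$.

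Put $\rho(s)=\exp\int_0^s\sigma$. By \eqref{ode}, the function $E=\sigma^2+f^2+b^2+\tau+c$ satisfies $E'=-2\sigma E$. Hence
\begin{equation}\label{energy}
\sigma^2+f^2+b^2+\tau=E_0\rho^{-2}-c
\end{equation}
for a constant $E_0$. By \eqref{R2}, $2\ell^2+2a^2\leq m|\sigma\ell|+|\mu|$. Therefore
\begin{equation}\label{bounds}
\sigma^2+f^2+b^2+\tau+\ell^2+a^2\leq C_1(1+\rho^{-2}),
\end{equation}
where $C_1,C_2,\dots$ denote positive constants.

Suppose that $\rho$ has a positive lower bound on $[0,s_+)$. Then all unknowns are bounded there. So is $(\log f)'=\ell$, and hence $f$ cannot tend to zero in finite time. It follows that $s_+=\infty$ in this situation.

Finally, we rewrite \eqref{R1} as
\begin{equation}\label{mono}
(\rho^\kappa u')'=\rho^\kappa(mu+\mu)u ,
\end{equation}
and note that $\kappa\geq\frac72$, since $m\geq3$.

\subsection{The case $mu(0)+\mu\geq0$}
Arrange that $\delta=u'(0)>0$. By \eqref{mono}, on $[0,s_+)$ the function $u$ increases and
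\[
mu+\mu\geq0,\qquad u'\geq\delta\rho^{-\kappa}.
\]
Since $\ell>0$, equation \eqref{R2} gives $\sigma<0$. Hence $\rho\leq1$. By \eqref{bounds},
\[
\delta\rho^{-\kappa}\leq u'=2u\ell\leq C_2\rho^{-3}.
\]
As $\kappa>3$, the function $\rho$ has a positive lower bound. Thus $s_+=\infty$ and $u$ is bounded. This contradicts $u'\geq\delta$.

\subsection{The case $mu(0)+\mu<0$}
Here $\mu<0$, so $c\geq0$ by hypothesis. Arrange that $\delta=-u'(0)>0$, and put $\varepsilon=-(mu(0)+\mu)>0$. By \eqref{mono}, on $[0,s_+)$ the function $u$ decreases and
\[
mu+\mu\leq-\varepsilon,\qquad u'\leq-\delta\rho^{-\kappa}.
\]
Since $u\leq u(0)$, inequality \eqref{bounds} gives
\[
\delta\rho^{-\kappa}\leq|u'|=2u|\ell|\leq C_3(1+\rho^{-1}).
\]
Hence $\rho$ has a positive lower bound, $s_+=\infty$, and $v=u'/u$ is bounded on $[0,\infty)$.

If $\rho$ were bounded above, then $u'$ would be bounded above by a negative constant, and $u$ would reach zero. So $\rho$ is unbounded. By \eqref{energy}, this forces $c=0$, and then $|\rho'|=\rho|\sigma|\leq\sqrt{E_0}$. Consequently, there are arbitrarily long intervals on which $\rho$ is so large that $|\kappa\sigma v|\leq\varepsilon/2$. On these intervals, \eqref{R1} gives
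\[
v'=-v^2-\kappa\sigma v+mu+\mu\leq-\frac\varepsilon2 .
\]
This contradicts the boundedness of $v$, and completes the proof of Theorem \ref{sub}. \qed

\subsection{The corollaries}
Corollary \ref{cneg} is Theorem \ref{sub} with $\lambda=0$ and $c\leq0$, since $|\bH|^2=c$ then means that $M$ is minimal.

For Corollary \ref{csph}, we first check that $w=0$ and $u=1$. In cases (2) and (3) this follows from Theorems \ref{main} and \ref{sub}. In case (1), the tangential equation shows that $u$ is a positive constant. Then $w$ takes values in $\bH^\perp$, so its rank is at most $p-1<m$, and Lemma \ref{lsecond} applies.

Now let ${\bf x}$ be the position vector in $\mathbb{E}^{m+p+1}$. We have $d\bH=-d{\bf x}$, so ${\bf v}=\bH+{\bf x}$ is constant, with $|{\bf v}|^2=2$ and $\langle{\bf v},{\bf x}\rangle=1$. Thus $M$ lies in a hypersphere of radius $1/\sqrt2$. Since $\bH$ is normal to this hypersphere, $M$ is minimal in it. \qed

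\section{Proof of Theorem \ref{example}}

For $k\geq1$, let $P_k:\mathbb{R}^4\rightarrow\mathbb{R}^{(k+1)^2}$ be the map whose components form an $L^2(\mathbb{S}^3)$-orthonormal basis of the homogeneous harmonic polynomials of degree $k$, multiplied by a common factor so that $|P_k|=r^k$. It is equivariant under an orthogonal representation of $O(4)$. Its restriction $Y_k$ to $\mathbb{S}^3$ induces $k(k+2)/3$ times the round metric \cite{dCW1971}. On $\{r<1\}$ define
\[
{\bf x}=\Big(\frac{r^2}{2},\,R_1Y_1,\,R_2Y_2,\,\dots\Big),\qquad R_k=\frac{r^k}{k}-\frac{r^{k+2}}{k+2}.
\]
Each block $R_kY_k=\big(\frac1k-\frac{r^2}{k+2}\big)P_k$ is a polynomial. Since $P_k$ is harmonic, $|\nabla^jP_k|^2=2^{-j}\Delta^j(r^{2k})$. Hence the series and all its derivatives converge in $\ell^2$, locally uniformly on the ball.

We have $\partial_rR_k=r^{k-1}(1-r^2)$, and so
\[
|\partial_r{\bf x}|^2=r^2+(1-r^2)^2\sum_{k\geq1}r^{2k-2}=1.
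\]
The mixed terms of the induced metric vanish, because $|Y_k|=1$. The coefficient of the round metric of $\mathbb{S}^3$ is
\[
\sum_{k\geq1}\frac{k(k+2)}3R_k^2
=\frac13\sum_{k\geq1}\Big\{\frac{k+2}{k}r^{2k}-2r^{2k+2}+\frac{k}{k+2}r^{2k+4}\Big\}=r^2 .
\]
Indeed, the coefficient of $r^{2j}$ in the last sum is $3$ for $j=1$, and it is $\frac{j+2}j-2+\frac{j-2}j=0$ for $j\geq2$. Thus ${\bf x}$ is an isometric immersion of the flat ball.

Since $\Delta(r^2P_k)=4(k+2)P_k$, its mean curvature vector is
\[
\bH=\frac14\Delta{\bf x}=(1,-P_1,-P_2,\dots).
\]
Therefore $\Delta\bH=0$ and $|\bH|^2=(1-r^2)^{-1}$.

The tensor $\langle B,\bH\rangle=-\langle d\bH,d{\bf x}\rangle$ is $O(4)$-invariant, and its trace is $4|\bH|^2$. Its radial eigenvalue is
\[
-\langle\partial_r\bH,\partial_r{\bf x}\rangle=(1-r^2)\sum_{k\geq1}kr^{2k-2}=\frac1{1-r^2}=|\bH|^2 .
\]
The other three eigenvalues are equal to one another, so they also equal $|\bH|^2$. Hence ${\bf x}$ is pseudo-umbilical. \qed

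\begin{remark}
Keeping finitely many blocks of ${\bf x}$ gives four-dimensional submanifolds of finite-dimensional Euclidean spaces. They satisfy the pseudo-umbilical and biharmonic equations to any prescribed order at the origin, with $|\bH|^2=1+r^2+O(r^4)$. So no fixed number of differentiations of these equations can prove minimality in all codimensions.
\end{remark}

\end{document}
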